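\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Topological Memory Beyond All Orders in the Relaxation Dynamics of Interacting Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of the superlattice Bose-Hubbard chain show that string order and edge imbalance can outlast the relaxation of a high-energy product state. Their lifetime in long chains has remained open, and the prethermalization theorems for spins do not apply because a site can hold arbitrarily many bosons. In this paper, we bound the lifetime without an occupation cutoff and uniformly in the chain length. For all but countably many interaction strengths, and for every Fock state of bounded occupation, the edge parities and the parity-resolved end-to-end string order change by only $O(J_1^2/J_2^2)$ up to times given by any power of the hopping ratio $J_2/J_1$. For the initial states used in the simulations, the entropy of a double well stays near or below half its thermal value for equally long. The key step is an arithmetic property of the two-site spectrum that prevents resonances from piling up bosons. Some interaction strengths must be excluded: at $U=3J_2$ the string order changes by a finite amount within a time of order $1/J_1$.
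\end{abstract}

\maketitle

{\it Introduction.} An isolated many-body system that starts far from equilibrium usually relaxes to a state whose local properties are thermal~\cite{Polkovnikov}. Ground-state topology is not expected to survive this process, and string order in particular is known to melt after a quench~\cite{Mazza,Strinati}. Huang {\it et al.}\ reported an exception in the superlattice Bose-Hubbard chain~\cite{Huang}. They started from product states such as $|1010\cdots\rangle$. For strong dimerization of the topological kind, the end-to-end string correlation and the edge imbalance settled at nonzero values, and the entanglement stayed below its thermal value. This evidence is numerical. It covers up to 60 sites for about 100 tunneling times, and 12 sites for 1000, with at most four bosons per site. The fate of long chains at long times was left open.

For spins and fermions, such questions can be answered rigorously. Prethermalization theorems provide charges with exponential or stretched-exponential lifetimes~\cite{ADHH,DV,EHD,Gallone}, and these charges can protect edge operators at any energy density~\cite{EFKN,KYL}. In a closely related setting, Hang, Haas, and Jha showed that the boundary magnetization of a dimerized XXZ chain survives, away from resonances, for arbitrarily high powers of the inverse weak coupling~\cite{Hang}. These works assume finitely many states per site, and Ref.~\cite{KYL} names unbounded local Hilbert spaces as an open direction. For the Bose-Hubbard chain, Bols and De Roeck proved that transport is slow to all orders in a high-density Gibbs state~\cite{Bols}, where stationarity controls the occupations at all times. A Fock state is not stationary. The general bounds on its local occupations grow with time~\cite{KVS,LR}, and perturbation theory fails once many bosons gather in one place.

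In this paper, we remove this obstacle for the model and the initial states of Ref.~\cite{Huang}. We prove that its three signatures, namely string order, edge memory, and subthermal entanglement, persist beyond every order of perturbation theory in the weak hopping. The first two are understood in the parity-resolved form recorded by a quantum gas microscope. They also persist at any filling, without the condition of one boson per strong bond imposed in Ref.~\cite{Huang}. No cutoff is assumed. Instead, we show that the dynamics generates one.

{\it Model and method.} We consider an open chain of even length $L\ge4$ with
\begin{align}
H={}&-J_1\sum_{i\ \rm odd}(b_i^\dagger b_{i+1}+{\rm H.c.})+\frac U2\sum_i n_i(n_i-1)\nonumber\\
&-J_2\sum_{i\ \rm even}(b_i^\dagger b_{i+1}+{\rm H.c.}).
\label{eq:H}
\end{align}
We set $J_2=1$ and write $\eps=J_1/J_2$ and $u=U/J_2$. At $\eps=0$ the chain splits into {\it cells} $x=0,\dots,L/2$. The two {\it end cells} are the sites $1$ and $L$, and the other cells are the {\it double wells} $(2x,2x+1)$. Let $N_x$ be the number of bosons in cell $x$. Then $H=H_0+\eps V$, where $H_0$ acts within cells and $V$ contains the weak bonds.

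For even $i$ and odd $j>i$, and with $\delta n_l=\frac12-n_l$, the string operator of Ref.~\cite{Huang} is
\begin{equation}
O_{i,j}=-4\,\delta n_i\prod_{l=i+1}^{j-1}e^{{\rm i}\pi\delta n_l}\,\delta n_j .
\end{equation}
Replacing every occupation by its value modulo 2 gives the parity-resolved string
\begin{equation}
W_{i,j}=\prod_{x=i/2}^{(j-1)/2}(-1)^{N_x-1}.
\end{equation}
Since $e^{{\rm i}\pi\delta n}={\rm i}(-1)^n$, the two are related by
\begin{equation}
O_{i,j}=g(n_i)g(n_j)W_{i,j},\quad g(n)=(-1)^n(1-2n).
\label{eq:OW}
\end{equation}
They coincide unless site $i$ or $j$ is multiply occupied. We denote their expectation values at time $t$ by $O_{i,j}(t)$ and $W_{i,j}(t)$.

At fixed total boson number, $W_{2,L-1}=\pm(-1)^{n_1+n_L}$. Both end-to-end strings are therefore products of two boundary operators. A weak dependence on $L$ does not by itself imply order in the bulk, so we treat the edges and the bulk separately.

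Our method is a local Schrieffer-Wolff transformation in $\eps$~\cite{DFFR,ADHH}, combined with selection rules for the resonances of $H_0$ and a light-cone estimate. Complete proofs are in the Supplemental Material.

{\it Time-evolved state.} The main result is the following.

\begin{theorem}
Fix integers $K,n_0\ge1$. There is a finite set $\mathcal E$ of algebraic numbers such that every real $u\notin\mathcal E$ has a constant $C=C(K,n_0,u)$ with the following property. Take any $0<\eps\le1$, any even $L\ge4$, any initial Fock state with at most $n_0$ bosons per site, and any time $0\le t\le\eps^{-K}$.

(a) The end-to-end string obeys
\begin{equation}
|W_{2,L-1}(t)-W_{2,L-1}(0)|\le C\eps^2 .
\end{equation}

(b) If $L\ge14K+4$, the parity of $n_1$ differs from its initial value with probability at most $C\eps^2$. The same holds for $n_L$.

(c) If the initial state is half filled with one boson in each double well, then
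\begin{gather}
\sum_{x=1}^{L/2-1}\langle(N_x-1)^2\rangle_t\le CL\eps^2,\label{eq:bulk}\\
|1-O_{2,L-1}(t)|\le C\eps^2\min\{L,\,1+\eps t\}.\label{eq:raw}
\end{gather}
\end{theorem}

A transcendental $u$ lies outside $\mathcal E$ for every $K$. Thus, for all but countably many interactions, the lifetime grows faster than any power of $J_2/J_1$, even if $L\to\infty$ is taken first. Part (c) includes the two main initial states of Ref.~\cite{Huang}, $|1010\cdots\rangle$ and $|1100\cdots\rangle$. It implies that the bulk remains far from thermal equilibrium.

\begin{corollary}
In the setting of part (c), the average of $|1-O_{i,j}(t)|$ over all strings that cover $\ell$ double wells is at most $C\ell\eps^2$. The mean von Neumann entropy of a double well satisfies
\begin{equation}
\bar S(t)\le\ln2+C\eps^2\ln(2/\eps).
\end{equation}
In the canonical ensemble with the same energy and boson number, $\bar S\ge2\ln2-O(L^{-1}\ln L)$.
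\end{corollary}

To see where these results come from, consider a process of finite order that conserves $H_0$. If $u\notin\mathcal E$, its energy balance holds identically in $u$, so it can be examined at any convenient interaction strength. This gives three selection rules.

The first follows at $u=0$. There the energy of a double well is an integer with the parity of its boson number, whereas an end cell has zero energy. A resonance therefore cannot move an odd number of bosons between an end cell and the bulk. This is a bosonic version of the parity argument of Refs.~\cite{EFKN,KYL}. It needs the dangling sites of the topological dimerization. The second rule follows from the expansion around $u=\infty$. It provides a nonnegative conserved charge that detects multiply occupied cells.

The third rule is the main new ingredient. There are infinitely many levels, and their energies are not rationally independent. For example, the two symmetric two-boson levels of a double well add up to $u$. Successive resonances could in principle build ever larger occupations. We show that they cannot: for every order $k$ and all sufficiently large $M$, no identity in $u$ involving $k+1$ cells takes double wells with at most $M$ bosons to one with more. The proof uses Galois conjugation and the primes that appear in the denominators of the strong-coupling series.

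The exceptional set cannot be dispensed with. On the other hand, the value $u=8$ studied in Ref.~\cite{Huang} obeys the first rule to all orders.

\begin{proposition}
(a) For $u=3$, any fixed $L$, and the initial state $|1010\cdots\rangle$,
\begin{equation}
\lim_{\eps\to0}W_{2,L-1}(\tau/\eps)=1-\tfrac9{10}\tau^2+O(\tau^3).
\label{eq:res}
\end{equation}
(b) If $u$ is a multiple of $4$, no two eigenstates of $H_0$ with opposite $W_{2,L-1}$ are degenerate. For such $u$, parts (a) and (b) of the Theorem hold for every $K$ in the model with any fixed cutoff on $N_x$, with $C$ depending on the cutoff.
\end{proposition}

The degeneracy at $u=3$ appears as a pole in the edge-state energy computed by Grusdt, H\"oning, and Fleischhauer~\cite{Grusdt}. Equation~\eqref{eq:res} is its dynamical consequence. It shows that strong topological dimerization alone does not keep the string order near its initial value.

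{\it Experimental protocol.} The required product states can be prepared in optical superlattices~\cite{Yang}. Standard fluorescence imaging records occupations modulo 2~\cite{Endres}, so it measures $W_{i,j}$ and the edge parities directly. The Theorem relaxes the demands on such an experiment in two ways. First, holes and extra atoms in the bulk do not spoil the memory of the edge parities. Second, the proof is unchanged if the weak bonds have unequal amplitudes, or if site energies are added, provided that all of these are at most $J_1$ in modulus. A direct test of the mechanism is to scan $U/J_2$ at small $J_1/J_2$ and fixed $J_1t\lesssim1$. The loss of string order is $O(\eps^2)$ at a generic interaction, but remains finite at $U=3J_2$ as $\eps\to0$.

{\it Discussion.} We have shown that the topological memory found numerically in Ref.~\cite{Huang} survives beyond all perturbative time scales, in chains of any length and with unrestricted occupations. The result is asymptotic in $J_1/J_2$. We have not evaluated $C$, so we give no numerical lifetime at $J_1/J_2=0.2$, and we have not removed the cutoff to all orders at exactly $u=8$. For the number-resolved operator $O_{2,L-1}$, Eq.~\eqref{eq:raw} is informative only when $L\ll\eps^{-2}$ or $t\ll\eps^{-3}$. The parity-resolved bounds have no such restriction. Whether the memory eventually decays, and whether its lifetime is stretched exponential as in the bounds for spin chains, remain open questions.

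\clearpage
\onecolumngrid
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\centerline{\Large\bf Supplemental Material}

\section*{Contents}
\noindent I. Energy levels of a double well\\
II. Effective model\\
III. Relaxation dynamics in chains of any length\\
IV. Special interaction strengths

\medskip
Section~\ref{sec:levels} proves the arithmetic statement behind the emergent cutoff. Section~\ref{sec:eff} uses it to approximate the dynamics of a finite segment. Section~\ref{sec:dyn} proves the Theorem and the Corollary, and Sec.~\ref{sec:special} proves the Proposition. All Hamiltonians conserve the boson number, so every calculation takes place in finite-dimensional sectors. The symbol $C$ denotes constants that depend only on $K$, $n_0$, and $u$, and $\ind(\cdot)$ denotes a spectral projector.

\section{Energy levels of a double well}\label{sec:levels}

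\subsection{Strong-coupling series}

Represent the Fock state $|a,b\rangle$ by a multiple of the monomial $\xi^a\eta^b$. The Hamiltonian of a double well is then
\begin{equation}
h=-(\xi\partial_\eta+\eta\partial_\xi)+\frac u2(\xi^2\partial_\xi^2+\eta^2\partial_\eta^2).
\label{eq:h}
\end{equation}
It splits into blocks with boson number $n$ and reflection parity $\sigma=\pm1$. A basis of a block is $e_d=\xi^a\eta^b+\sigma\xi^b\eta^a$, where $a+b=n$ and $d=a-b\ge0$. The value $d=0$ is omitted when $\sigma=-1$. Put $z=1/u$ and $e_{-d}=\sigma e_d$. The matrix $\Gamma=zh=\Gamma_0+z\Gamma_1$ acts as
\begin{equation}
\Gamma e_d=\gamma_de_d-z(b\,e_{d+2}+a\,e_{d-2}),\qquad
\gamma_d=\binom a2+\binom b2=\frac{n^2+d^2-2n}4 .
\label{eq:Gamma}
\end{equation}

In an orthonormal basis, each block of $h$ is a real symmetric tridiagonal matrix with nonzero off-diagonal entries. Its eigenvalues are therefore simple and real analytic for all $u\in\mathbb R$. We label them by $\alpha=(n,d,\sigma)$ so that, for large positive $u$,
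\[
E_\alpha(u)=u\,\lambda_\alpha(1/u),\qquad\lambda_\alpha(z)=\gamma_d+O(z)\in\mathbb Q[[z]].
\]
At $u=0$ the energies are $-n+2v$ with $v=0,\dots,n$ and $\sigma=(-1)^v$. Levels in a block do not cross, so the $j$th one from the bottom ($j=0,1,\dots$) has $v=2j\le d$ if $\sigma=1$, and $v=2j+1\le d$ if $\sigma=-1$. Together with the diagonal of $\Gamma_1$, this gives
\begin{equation}
E_\alpha(0)\equiv n\pmod2,\qquad E_\alpha(0)\le-n+2d,\qquad
\lambda_\alpha'(0)=\begin{cases}-\sigma(n+1)/2,&d=1,\\0,&d\ne1.\end{cases}
\label{eq:basic}
\end{equation}

\begin{lemma}\label{lem:poly}
For each $j\ge1$ there is a nonconstant rational function $\mu_j$ with the following property. If $d\ge2j+2$, the coefficient of $z^{2j}$ in $\lambda_{n,d,\sigma}$ is a polynomial in $\nu=(n+1)^2$ of the form $\mu_j(d)\nu^j+(\text{lower powers})$, whose coefficients depend only on $j$ and $d$.
\end{lemma}

\begin{proof}
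Let $\Delta_l=\gamma_{d+2l}-\gamma_d=l(l+d)$. By Eq.~\eqref{eq:Gamma}, the two hopping entries on the $l$th link above or below $d$ have product $w_{\pm l}=[\nu-(d\pm(2l-1))^2]/4$. The shift $\zeta=\lambda-\gamma_d$ obeys the continued-fraction equation of a tridiagonal matrix,
\[
\zeta=\sum_\pm\cfrac{z^2w_{\pm1}}{\zeta-\Delta_{\pm1}-\cfrac{z^2w_{\pm2}}{\zeta-\Delta_{\pm2}-\cdots}}\ .
\]
The upper fraction terminates by itself, because $w$ vanishes on the link from $n$ to $n+2$. The lower end of the block does not contribute through order $z^{2j}$, because $d-2j\ge2$.

By iteration, the coefficient of $z^{2j}$ is homogeneous of degree $j$ in the $w_l$ and polynomial in the $1/\Delta_l$, with $0<|l|\le j$. This gives the stated form, and $\mu_j$ is obtained by replacing every $w_l$ by $1/4$. The only term containing $1/\Delta_j$ is $-w_1\cdots w_j/(\Delta_1^2\cdots\Delta_{j-1}^2\Delta_j)$. No other $\Delta_l$ vanishes at $d=-j$. Hence $\mu_j$ has a pole there and is not constant.
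\end{proof}

\subsection{Prime denominators}

Fix an odd prime $p$. Let $\mathbb Z_{(p)}$ be the rationals with denominator prime to $p$. Let $\mathcal R=\mathbb Z_{(p)}[[z]]$, and let $\mathcal K\subset\mathbb Q((z))$ be its field of fractions. As a power series ring over a principal ideal domain, $\mathcal R$ has unique factorization. In particular, an element of $\mathcal K$ whose square lies in $\mathcal R$ lies in $\mathcal R$.

Call a level $(n,d,\sigma)$ with $n<2p$ {\it paired} if $d\ne p$ and $d'=2p-d\le n$. In that case define
\[
\delta=\lambda_{n,d,\sigma}-\lambda_{n,d',\sigma},\qquad s=|p-d|.
\]

\begin{lemma}\label{lem:prime}
Consider levels with $n<2p$.
(i) An unpaired level has $\lambda\in\mathcal R$. A paired level has $\lambda-\delta/2\in\mathcal R$, $\delta^2\in\mathcal R$, and $\delta\notin\mathcal K$.
(ii) If two paired levels, possibly from different blocks, have $s_1\ne s_2$, then $\delta_1/\delta_2\notin\mathcal K$.
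\end{lemma}

\begin{proof}
For distinct labels $d,f$ of a block, $\gamma_d-\gamma_f=\frac{d-f}2\cdot\frac{d+f}2$. The first factor is nonzero and smaller than $p$ in modulus. The second lies strictly between $0$ and $2p$. Thus $p$ divides $\gamma_d-\gamma_f$ only if $d+f=2p$.

Let $\pi$ be the coordinate projector onto $e_d$ in the unpaired case, and onto $e_d,e_{d'}$ in the paired case. Put $\bar\pi=1-\pi$. Following Bloch~\cite{Bloch}, we seek $Z=\bar\pi Z\pi=O(z)$ with $\Gamma(\pi+Z)=(\pi+Z)\Gamma_{\rm eff}$, where $\Gamma_{\rm eff}=\pi\Gamma(\pi+Z)$. This is equivalent to
\begin{equation}
[\Gamma_0,Z]=z(Z-\bar\pi)\Gamma_1(\pi+Z).
\label{eq:Bloch}
\end{equation}
Solving order by order requires division only by differences prime to $p$. Hence there is a unique solution, its entries lie in $\mathcal R$, and its reduction modulo $p$ is the unique solution of the reduced equation. In the unpaired case $\lambda=\Gamma_{\rm eff}\in\mathcal R$.

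In the paired case, write $\Gamma_{\rm eff}=\left(\begin{smallmatrix}x&y\\y'&x'\end{smallmatrix}\right)$. Its eigenvalues are the two paired levels, so $\lambda-\delta/2=(x+x')/2$ and $\delta^2=(x-x')^2+4yy'$ lie in $\mathcal R$. We now determine the two terms of $\delta^2$.

Modulo $p$, the span of the basis vectors with $a\ge p$ is invariant under $\Gamma$, and it contains $e_d$ and $e_{d'}$. By uniqueness, the reduced Eq.~\eqref{eq:Bloch} can be solved inside this span. There, Eq.~\eqref{eq:Gamma} is symmetric modulo $p$ under the exchange $a-p\leftrightarrow b$, which swaps $e_d$ and $e_{d'}$. Uniqueness then gives $x\equiv x'$ modulo $p$. At $z=0$ we have $x-x'=\pm ps$ with $0<s<p$. Therefore $x-x'=p\rho$ for a unit $\rho$ of $\mathcal R$.

The vectors $e_d$ and $e_{d'}$ are $s$ links apart. By induction in Eq.~\eqref{eq:Bloch}, the coefficient of $z^j$ in $Z$ connects only vectors at most $j$ links apart. Hence $y$ and $y'$ start at order $z^s$, where only the direct path contributes. Up to sign, their leading coefficients are products of $s$ hopping entries divided by $s-1$ differences prime to $p$. These hopping entries are integers $a\in[p+1,n]$ or $b\in[1,n-p]$, which are also prime to $p$. Thus $yy'$ is $z^{2s}$ times a unit, and
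\begin{equation}
\delta=p\rho\Big(1+\frac{\kappa z^{2s}}{p^2}\Big)^{1/2}
=p\rho\Big(1+\frac{\kappa z^{2s}}{2p^2}-\frac{\kappa^2z^{4s}}{8p^4}+\cdots\Big)
\label{eq:sqrt}
\end{equation}
for a unit $\kappa$ of $\mathcal R$. The coefficient of $z^{2s}$ has $p$-adic valuation $-1$. So $\delta\notin\mathcal R$, and hence $\delta\notin\mathcal K$.

For (ii), let $s_1<s_2$. Through order $z^{4s_1}$, the only term of $\delta_1\delta_2$ outside $\mathcal R$ is $-\rho_1\rho_2\kappa_1^2z^{4s_1}/(8p^2)$. Thus $\delta_1\delta_2\notin\mathcal R$, although its square lies in $\mathcal R$. It follows that $\delta_1\delta_2\notin\mathcal K$. Since $\delta_2^2\in\mathcal K$, this proves (ii).
\end{proof}

\subsection{Absence of a resonant cascade}

\begin{lemma}\label{lem:cascade}
For every $r$ there is a number $M_0(r)$ with the following property. Suppose that at most $r$ levels $\alpha_i=(n_i,d_i,\sigma_i)$, not necessarily distinct, and integers $c_i$ satisfy
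\begin{equation}
\sum_ic_i\lambda_{\alpha_i}(z)=\text{const}.
\label{eq:rel}
\end{equation}
Let $n=\max_in_i$. If $c_i>0$ whenever $n_i=n$, then $n\le M_0(r)$.
\end{lemma}

\begin{proof}
Take $n_1=n$, and suppose that $n$ is large in terms of $r$.

{\it Step 1: we may assume $d_1\ge(n-1)/4$.} Consider the splitting field over $\mathbb Q(z)$ of the characteristic polynomials of all blocks with at most $n$ bosons. Its automorphisms permute the levels within each block. They map Eq.~\eqref{eq:rel} to a relation with the same $c_i,n_i,\sigma_i$ and new $d_i$. It therefore suffices to find a level with $d\ge(n-1)/4$ in the orbit $\mathcal O$ of $\alpha_1$.

The levels in $\mathcal O$ are the roots of a monic factor of a characteristic polynomial. By Gauss's lemma their sum is a polynomial in $z$. Eigenvalues of $\Gamma$ grow at most linearly in $z$, so the sum is $A+Bz$. Then $\sum_{\mathcal O}E_\alpha(u)=Au+B$ for all real $u$ by analyticity, and Eq.~\eqref{eq:basic} yields
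\[
\sum_{\mathcal O}E_\alpha(0)=B=\sum_{\mathcal O}\lambda_\alpha'(0)\ge-\frac{n+1}2 .
\]
If every level in $\mathcal O$ had $d<(n-1)/4$, each term on the left would be less than $-(n+1)/2$. This is impossible.

{\it Step 2: choice of a prime.} Write $d=d_1$. For an odd prime $p\in[0.55n,0.6n]$, the number $d'=2p-d$ lies in $[n/10,n]$. In particular $d,d'\ge2r$. We require
\begin{equation}
d'\ne d_i\ \text{ for all }i,\qquad\mu_j(d')\ne\mu_j(d)\ \text{ for }1\le j<r .
\label{eq:choice}
\end{equation}
Each $\mu_j$ is a fixed nonconstant rational function, so these conditions exclude a number of primes bounded in terms of $r$. By the prime number theorem, a suitable $p$ exists for large $n$. With this choice, all $n_i<2p$ and $\alpha_1$ is paired.

{\it Step 3: isolation of one value of $d$.} By Lemma~\ref{lem:prime}(i), the sum $\sum c_i\delta_i$ over the paired levels lies in $\mathcal K$. Nonzero square roots of elements of $\mathcal K$ are linearly independent over $\mathcal K$ if no two of them have their ratio in $\mathcal K$. Indeed, they transform under distinct characters of the Galois group of the field they generate. Since $\delta_1\notin\mathcal K$, the terms with $\delta_i/\delta_1\in\mathcal K$ must sum to zero on their own. Call their index set $I$; it contains $1$. For $i\in I$, Lemma~\ref{lem:prime}(ii) gives $d_i\in\{d,d'\}$, and Eq.~\eqref{eq:choice} leaves only $d_i=d$. Therefore
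\begin{equation}
\sum_{i\in I}c_i\,(\lambda_{n_i,d,\sigma_i}-\lambda_{n_i,d',\sigma_i})=0 .
\label{eq:sub}
\end{equation}

{\it Step 4: isolation of the largest boson number.} Put $\nu_i=(n_i+1)^2$. For $0\le j<r$, the coefficient of $z^{2j}$ in Eq.~\eqref{eq:sub} reads $\sum_{i\in I}c_iF_j(\nu_i)=0$. Here $F_0=(d^2-d'^2)/4\ne0$. For $j\ge1$, the polynomial $F_j$ has degree exactly $j$ by Lemma~\ref{lem:poly} and Eq.~\eqref{eq:choice}. Hence $\sum_{i\in I}c_iF(\nu_i)=0$ for every polynomial $F$ of degree less than $r$. The choice $F(\nu)=\prod_{i\in I,\,n_i<n}(\nu-\nu_i)$ gives $\sum_{i\in I,\,n_i=n}c_i=0$. This is a nonempty sum of positive numbers, a contradiction.
\end{proof}

\section{Effective model}\label{sec:eff}

\subsection{Selection rules}

Fix $K$ and $n_0$, and set
\[
k=7K+1,\qquad M=\max\{M_0(2k+2),\,2n_0(k+1)\}.
\]
Let $M_x=M$ for double wells and $M_x=kM^2$ for end cells. The {\it truncated space} is defined by $N_x\le M_x+k+1$ for all $x$. It is only an auxiliary device, and Lemma~\ref{lem:approx} will bound the error that it causes. An end cell with $n$ bosons has energy $u\binom n2$, so we assign it the constant series $\lambda=\binom n2$.

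A {\it configuration} on an interval $Y$ of at most $k+1$ cells assigns to each cell a level of the truncated space. The energy differences between configurations on the same interval form a finite family of real analytic functions of $u$, even when all $L$ are included. Define $\mathcal E$ as the set of real zeros of those that do not vanish identically. Each such function is algebraic over $\mathbb Q(u)$, so it satisfies a polynomial equation over $\mathbb Q[u]$ with nonzero constant term. Its zeros are roots of that constant term. Hence $\mathcal E$ is a finite set of algebraic numbers.

We also need a charge. Assign to each level the number $\omega=A\lambda(0)-\lambda''(0)$. It vanishes for $n\le1$, where $\lambda$ is $0$ or $\pm z$. Among the levels with $n\ge2$, only the double-well level $(2,0,+)$ has $\lambda(0)=0$. For it, $\lambda=(1-\sqrt{1+16z^2})/2$ and $\omega=8$. All others have $\lambda(0)\ge1$. For a large enough constant $A$, the operator $\omega_x$ with these eigenvalues therefore satisfies, on the truncated space,
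\begin{equation}
G_x\le\omega_x\le CG_x,\qquad G_x=\ind(N_x\ge2).
\label{eq:omega}
\end{equation}

\begin{lemma}\label{lem:rules}
Let $u\notin\mathcal E$, and let $\alpha,\beta$ be configurations on $Y$ with equal energy.
(i) The total number of bosons in double wells has the same parity in $\alpha$ and $\beta$.
(ii) The charge $\Omega_Y=\sum_{x\in Y}\omega_x$ has the same value in $\alpha$ and $\beta$.
(iii) Suppose that $Y$ does not contain both end cells. If $N_x\le M_x$ for all $x\in Y$ in $\alpha$, the same holds in $\beta$.
\end{lemma}

\begin{proof}
The two energies agree identically in $u$. Setting $u=0$ and using Eq.~\eqref{eq:basic} proves (i). The identity also gives
\begin{equation}
\sum_{x\in Y}\lambda_{\beta_x}(z)=\sum_{x\in Y}\lambda_{\alpha_x}(z),
\label{eq:balance}
\end{equation}
which proves (ii).

For (iii), suppose that a double well holds more than $M$ bosons in $\beta$. End cells contribute constants, so Eq.~\eqref{eq:balance} is a relation of the form \eqref{eq:rel} with at most $2k+2$ terms. Its levels of largest boson number all belong to $\beta$ and have coefficient $+1$. This contradicts Lemma~\ref{lem:cascade}. Suppose next that the end cell goes from $n\le kM^2$ to $n'>kM^2$ bosons. Its $\lambda(0)$ then increases by at least $n'-1\ge kM^2$. The double wells can lower their total $\lambda(0)$ by at most $k\binom M2$. This contradicts Eq.~\eqref{eq:balance} at $z=0$.
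\end{proof}

\subsection{Normal form}

From now on, let $u\notin\mathcal E$. Let $\Lambda$ be an interval of $m$ cells, $H_\Lambda$ the untruncated Hamiltonian restricted to $\Lambda$, and $\tilde H=H_0+\eps\tilde V$ its compression to the truncated space. The following construction is the standard local Schrieffer-Wolff expansion~\cite{DFFR,ADHH}.

Say that $B=\sum_YB_Y$ has {\it order $j$} if $Y$ runs over intervals of at most $j+1$ cells, and each $B_Y$ acts on $Y$, has norm at most $C$, conserves the boson number, and changes each $N_x$ by at most $j$. Then $H_0$ has order $0$, $\tilde V$ has order $1$, and orders add under commutators.

Put $S=\sum_{j=1}^k\eps^jS_j$. The coefficient of $\eps^j$ in $e^S\tilde He^{-S}$ is $[S_j,H_0]+B_j$, where $B_j$ is built from $S_1,\dots,S_{j-1}$. Inductively, $B_j$ is Hermitian and has order $j$. Let $D_{j,Y}$ consist of the matrix elements of $B_{j,Y}$ between configurations of equal energy. Let $S_{j,Y}$ vanish between such configurations, and otherwise set
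\[
\langle\beta|S_{j,Y}|\alpha\rangle=\frac{\langle\beta|B_{j,Y}|\alpha\rangle}{E_\beta-E_\alpha}.
\]
Only finitely many denominators occur. Thus $S_j$ is anti-Hermitian and has order $j$, and $[S_j,H_0]+B_j=D_j$. Write $D=\sum_{j=1}^k\eps^jD_j=\sum_YD_Y$. Each $D_Y$ is Hermitian, has norm at most $C\eps$, and obeys the rules of Lemma~\ref{lem:rules}.

For an operator $B$ on one or two adjacent cells, Taylor's formula and the unitarity of $e^S$ give
\begin{equation}
\Big\|e^{\pm S}Be^{\mp S}-\sum_{l=0}^k\frac{(\pm{\rm ad}_S)^lB}{l!}\Big\|\le\frac{\|{\rm ad}_S^{k+1}B\|}{(k+1)!}\le C\eps^{k+1}\|B\|,
\qquad\|[B,e^{\pm S}]\|\le C\eps\|B\|.
\label{eq:Taylor}
\end{equation}
The terms of the sum that carry a power of $\eps$ above $k$ are also bounded by $C\eps^{k+1}\|B\|$. Summing over the local terms of $\tilde H$, we obtain
\begin{equation}
\|e^S\tilde He^{-S}-H_0-D\|\le Cm\eps^{k+1}.
\label{eq:nf}
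\end{equation}
Next take $B=\ind(N_x>n+k)$. In each term of degree at most $k$ in $\eps$, the factors to the right of $B$ raise $N_x$ by at most $k$. These terms annihilate states with $N_x\le n$, so
\begin{equation}
\|\ind(N_x>n+k)\,e^{\pm S}\,\ind(N_x\le n)\|\le C\eps^{k+1}.
\label{eq:raise}
\end{equation}

\subsection{Removal of the cutoff}

Let $\psi_0$ be the initial Fock state restricted to $\Lambda$, and define
\[
\phi_t=e^{-{\rm i}(H_0+D)t}e^S\psi_0,\qquad\chi_t=e^{-S}\phi_t .
\]

\begin{lemma}\label{lem:approx}
For all $t\ge0$, $\ \|e^{-{\rm i}H_\Lambda t}\psi_0-\chi_t\|\le Cm^2t\,\eps^{k+1}$.
\end{lemma}

\begin{proof}
Let $P=\prod_x\ind(N_x\le M_x)$. If no interval of at most $k+1$ cells contains both end cells, Lemma~\ref{lem:rules}(iii) shows that $P$ commutes with $H_0+D$. Otherwise the whole chain holds at most $2n_0(k+1)\le M$ bosons, and $P=1$ on the sector of $\psi_0$. In both cases, Eq.~\eqref{eq:raise} and $M_x\ge2n_0+k$ give
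\[
\|(1-P)\phi_t\|=\|(1-P)e^S\psi_0\|\le Cm\eps^{k+1}.
\]
Applying Eq.~\eqref{eq:raise} to $P\phi_t$ now yields $\|\ind(N_x>M_x+k)\chi_t\|\le Cm\eps^{k+1}$ for every $x$.

A weak bond is bounded on the truncated space, and it leads out of that space only if one of its two cells has $N_x=M_x+k+1$. Hence $\|(H_\Lambda-\tilde H)\chi_t\|\le Cm^2\eps^{k+1}$. Together with Eq.~\eqref{eq:nf}, this gives $\|({\rm i}\partial_t-H_\Lambda)\chi_t\|\le Cm^2\eps^{k+1}$. Since $\chi_0=\psi_0$, Duhamel's formula completes the proof.
\end{proof}

\section{Relaxation dynamics in chains of any length}\label{sec:dyn}

\subsection{Reduction to a finite segment}

Lemma~\ref{lem:approx} loses only a power of $m$, so a polynomial light cone suffices to remove the dependence on $L$. We include a short proof, following the known strategy of a particle-propagation bound and a truncation~\cite{FLS,KVS,LR}. Let $\psi_t$ be the state of the full chain, and set
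\[
T=\eps^{-K},\qquad q=\lceil33n_0T\rceil,\qquad R=\lceil60qT\rceil .
\]
For an interval of cells $X$, let $X_r$ be the set of cells within distance $r$ of $X$.

\begin{lemma}\label{lem:cone}
For $0\le t\le T$ and every cell $y$,
\begin{equation}
\|N_y\ind(N_y\ge q)\psi_t\|\le qe^{-T}.
\label{eq:tail}
\end{equation}
If $B$ is a bounded function of the occupations in $X$, its expectation value at time $t$ changes by at most $C\|B\|T^4e^{-T}$ when $H$ is replaced by $H_{X_R}$.
\end{lemma}

\begin{proof}
Let $F=\sum_xf_xN_x$ with $f_x=\exp[-t/T-|x-y|/(2T)]$. Then $|f_x-f_{x+1}|\le0.65\min(f_x,f_{x+1})/T$, and hence $\sinh|f_x-f_{x+1}|\le\min(f_x,f_{x+1})/T$. Only weak bonds contribute to the Hermitian part of $-{\rm i}e^FHe^{-F}$. The bond $(i,i+1)$ between cells $x$ and $x+1$ contributes
\[
{\rm i}\eps\sinh(f_x-f_{x+1})\,(b_i^\dagger b_{i+1}-{\rm H.c.})\le(f_xn_i+f_{x+1}n_{i+1})/T .
\]
Each site belongs to one weak bond, so the total is at most $F/T=-\partial_tF$. Thus $\|e^F\psi_t\|$ does not increase. Initially $N_x\le2n_0$ and $\sum_xf_x\le5T$, while $F\ge N_y/3$ for $t\le T$. Therefore $\|e^{N_y/3}\psi_t\|\le e^{10n_0T}$, which implies Eq.~\eqref{eq:tail}. The same argument applies to $H_{X_R}$.

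Consider the weak bonds $v$ that join $X_r$ to its complement for some $0\le r\le R$. Replace each by $\Theta v\Theta$, where $\Theta$ projects onto at most $q$ bosons in each of its two cells. The new bond has norm at most $2q$. It agrees with $v$ on states where both cells hold fewer than $q$ bosons. Since $\|v\psi\|\le\|(N_x+N_{x+1})\psi\|$, Eq.~\eqref{eq:tail} gives $\|(v-\Theta v\Theta)\psi_t\|\le Cqe^{-T}$. By Duhamel's formula, the replacement changes the evolved state by at most $CRqTe^{-T}\le CT^4e^{-T}$, both for $H$ and for $H_{X_R}$.

Let $B_r(t)$ be the Heisenberg evolution of $B$ under the modified Hamiltonian restricted to $X_r$. Here $r=\infty$ denotes the full chain, and $B_{-1}=0$. For $0\le r\le R$, the bonds leaving $X_r$ have total norm at most $4q$ and commute with $B_{r-1}$. Hence, for $r'>r$,
\[
\|B_{r'}(t)-B_r(t)\|\le8q\int_0^t\|B_r(t')-B_{r-1}(t')\|\,dt' .
\]
Iteration gives $\|B_\infty(t)-B_R(t)\|\le\|B\|(8qT)^{R+1}/(R+1)!\le\|B\|e^{-R}$.
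\end{proof}

Now let $|X|\le3T$ and $\Lambda=X_R$, so that $m\le CT^2$. The error in Lemma~\ref{lem:approx} is at most $CT^5\eps^{7K+2}=C\eps^2T^{-2}$. Also $T^4e^{-T}\le CT^{-4}\le C\eps^2T^{-2}$. Consequently,
\begin{equation}
\big|\langle B\rangle_t-\langle\chi_t|B|\chi_t\rangle\big|\le C\|B\|\eps^2T^{-2}\qquad(0\le t\le T),
\label{eq:transfer}
\end{equation}
uniformly in $L$.

\subsection{Dynamics of the edge parities and the string}

Suppose first that $L\ge14K+4$. The chain has at least $k+2$ cells, so no $D_Y$ acts on both end cells. Let $\Pi$ project onto the parity of $n_1$ opposite to the initial one, and take $X=\{0\}$. By Lemma~\ref{lem:rules}(i) and number conservation, $\Pi$ commutes with $H_0+D$. Using $\Pi\psi_0=0$ and Eq.~\eqref{eq:Taylor}, we find
\[
\|\Pi\chi_t\|\le\|\Pi\phi_t\|+C\eps=\|\Pi e^S\psi_0\|+C\eps\le2C\eps .
\]
Equation~\eqref{eq:transfer} gives $\langle\Pi\rangle_t\le C\eps^2$. The right end is treated in the same way. This proves part (b) of the Theorem. Part (a) follows for these $L$ from $W_{2,L-1}=\pm(-1)^{n_1+n_L}$.

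If $L<14K+4$, let $\Lambda$ be the whole chain, so that $m\le k+1$ and $\|S\|\le C\eps$. Let $\Pi$ project onto the value of $W_{2,L-1}$ opposite to the initial one. It commutes with $H_0+D$ by Lemma~\ref{lem:rules}(i). The same estimate and Lemma~\ref{lem:approx} complete the proof of part (a).

\subsection{Dynamics of the bulk occupations}

In part (c), every cell initially holds at most one boson. Fix $t\le T$, put $\ell=\lceil1+\eps t\rceil\le3T$, and let $X$ be an interval of at most $\ell$ cells. We claim that
\begin{equation}
\sum_{x\in X}\langle N_x(N_x-1)\rangle_t\le C\eps^2\min\{L,\ell\}.
\label{eq:local}
\end{equation}

On $\Lambda=X_R$, define $\Omega_f=\sum_xf_x\omega_x$ with $f_x=e^{-{\rm dist}(x,X)/\ell}$. By Lemma~\ref{lem:rules}(ii), for any $y\in Y$,
\[
{\rm i}[D_Y,\Omega_f]={\rm i}\Big[D_Y,\sum_{x\in Y}(f_x-f_y)\omega_x\Big].
\]
This Hermitian operator has norm at most $C\eps f_y/\ell$. It annihilates the kernel of $\Omega_Y$, because $D_Y$ preserves that kernel and each $\omega_x$ with $x\in Y$ vanishes on it. On the orthogonal complement $\Omega_Y\ge1$, so the operator is at most $C\eps f_y\Omega_Y/\ell$. Summing over $Y$ gives ${\rm i}[H_0+D,\Omega_f]\le C\eps\,\Omega_f/\ell$.

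Since $\eps t\le\ell$, Gronwall's inequality and Eqs.~\eqref{eq:omega} and \eqref{eq:Taylor} yield
\[
\sum_{x\in X}\|G_x\phi_t\|^2\le C\sum_xf_x\|G_xe^S\psi_0\|^2\le C\eps^2\sum_xf_x\le C\eps^2\min\{L,\ell\}.
\]
The same bound holds for $\chi_t$, because $\|G_x\chi_t\|\le\|G_x\phi_t\|+C\eps$. On the truncated space, $N_x(N_x-1)\le CG_x$. Now apply Eq.~\eqref{eq:transfer} to $B=\sum_{x\in X}N_x(N_x-1)\ind(N_x<q)$, whose norm is at most $C|X|T^2$. By Eq.~\eqref{eq:tail}, occupations $N_x\ge q$ add at most $|X|q^2e^{-2T}\le C|X|\eps^2$. This proves Eq.~\eqref{eq:local}.

Covering the chain by such intervals gives $\sum_x\langle N_x(N_x-1)\rangle_t\le CL\eps^2$. At half filling,
\[
\sum_{x=1}^{L/2-1}(N_x-1)^2=\sum_{x=1}^{L/2-1}N_x(N_x-1)+n_1+n_L-1
\le\sum_{x=0}^{L/2}N_x(N_x-1)+\frac{1-W_{2,L-1}}2 .
\]
The last term is needed only for $n_1=n_L=1$, where $W_{2,L-1}=-1$. Since $W_{2,L-1}(0)=1$, part (a) now gives Eq.~\eqref{eq:bulk}.

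Finally, $|1-g(n)g(n')|\le5[n(n-1)+n'(n'-1)]$ for all $n,n'\ge0$. Equation~\eqref{eq:raw} follows from this inequality, Eq.~\eqref{eq:OW}, part (a), and Eq.~\eqref{eq:local} for the first and last double wells. This completes the proof of the Theorem.

Unequal weak bonds and site energies of modulus at most $\eps$ can be included in $\eps V$. Then $\tilde V$ still has order $1$, and the site energies commute with all occupations. Every step above is therefore unchanged.

\subsection{Bulk strings and entanglement entropy}

For a given string, let $Q=\sum(N_x-1)^2$, summed over the double wells that it covers. If $Q=0$, then $O_{i,j}=1$. Otherwise $|g(n_i)|,|g(n_j)|\le1+2\sqrt Q\le3\sqrt Q$. In both cases $|1-O_{i,j}|\le10Q$. A given double well lies in a fraction at most $2\ell/(L/2-1)$ of the strings that cover $\ell$ double wells. The first claim of the Corollary thus follows from Eq.~\eqref{eq:bulk}.

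For a state $\varrho$ of one double well and $\theta\ge\ln2$, the Gibbs variational principle gives
\[
-{\rm Tr}\,\varrho\ln\varrho\le\theta\langle(N-1)^2\rangle+\ln\sum_{n\ge0}(n+1)e^{-\theta(n-1)^2}
\le\theta\langle(N-1)^2\rangle+\ln2+Ce^{-\theta}.
\]
Choosing $\theta=2\ln(2/\eps)$ and averaging with Eq.~\eqref{eq:bulk} proves the bound on $\bar S(t)$.

The initial state has mean energy zero. So does the uniform mixture of all half-filled Fock states with at most one boson per site. The canonical ensemble maximizes the entropy at given mean energy, so its entropy is at least $\ln\binom L{L/2}\ge L\ln2-\ln(L+1)$. Each end cell has entropy at most $\ln(L/2+1)$. Subadditivity then gives $\bar S\ge2\ln2-O(L^{-1}\ln L)$ in that ensemble. This proves the Corollary.

\section{Special interaction strengths}\label{sec:special}

\subsection{The resonance at $u=3$}

At fixed $L$ the problem is finite dimensional. With $t=\tau/\eps$, first-order averaging gives $e^{{\rm i}H_0t}e^{-{\rm i}Ht}\to e^{-{\rm i}\tau\bar V}$ as $\eps\to0$, where $\bar V$ is the part of $V$ that commutes with $H_0$. Let $\Pi=\ind(W_{2,L-1}=-1)$, which commutes with $H_0$ and annihilates $\psi_0$. The limit in Eq.~\eqref{eq:res} is then $1-2\tau^2\|\Pi\bar V\psi_0\|^2+O(\tau^3)$.

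Only the two outer bonds change $W_{2,L-1}$. Each double well starts with equal weights in the states $(|10\rangle\pm|01\rangle)/\sqrt2$, whose energies are $\mp1$. A hop onto the empty right end gives the two cells involved energy $0$, and a hop onto the occupied left end gives them energy $3$. Neither is resonant. A hop from the left end creates a two-boson level, with energy $-1$, $3$, or $4$. Only the first is resonant. Its eigenvector and amplitude are
\[
|\Phi\rangle=\frac2{\sqrt5}|11\rangle+\frac{|20\rangle+|02\rangle}{\sqrt{10}},\qquad
\langle\Phi|\,b_2^\dagger\,\frac{|10\rangle+|01\rangle}{\sqrt2}=\frac3{\sqrt{10}} .
\]
Hence $\|\Pi\bar V\psi_0\|^2=\frac12\cdot\frac9{10}$, which proves part (a) of the Proposition.

\subsection{Multiples of four}

In the variables $\xi_\pm=\xi\pm\eta$, with derivatives $\partial_\pm$, Eq.~\eqref{eq:h} becomes
\[
h=-\xi_+\partial_++\xi_-\partial_-+\frac u2\Big[(\xi_+^2+\xi_-^2)\frac{\partial_+^2+\partial_-^2}2+2\xi_+\xi_-\partial_+\partial_-\Big].
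\]
The bracket has integer matrix elements on monomials. If $4$ divides $u$, then $(h-n)/2$ is an integer matrix in the $n$-boson sector. Every double-well energy is therefore $n$ plus twice an algebraic integer, and the end-cell energies are even integers. Two eigenstates of $H_0$ with opposite $W_{2,L-1}$ thus differ in energy by $1+2a$ for an algebraic integer $a$. This cannot vanish, because $-1/2$ is not an algebraic integer.

So the conclusion of Lemma~\ref{lem:rules}(i) holds at every order. With a fixed cutoff on $N_x$, the Hamiltonian is itself of the form $\tilde H$. Lemma~\ref{lem:approx} then follows directly from Eq.~\eqref{eq:nf}. All bonds are bounded, so only the last paragraph of the proof of Lemma~\ref{lem:cone} is needed, with $q$ taken at least as large as the cutoff. The proofs of parts (a) and (b) of the Theorem use nothing else. This proves part (b) of the Proposition.

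\end{document}
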